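# Total mean curvature and the first Dirac eigenvalue without star-shapedness or positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raulot proved that the first Dirac eigenvalue of a mean-convex, star-shaped Euclidean hypersurface of positive scalar curvature is at most half its average mean curvature. We prove a sharp bound in terms of total mean curvature, area and enclosed volume for every embedded mean-convex hypersurface, with equality only for round spheres. We also prove Raulot's inequality, with its constant and its rigidity statement, on a strictly larger class. This class includes hypersurfaces of nontrivial topology whose scalar curvature changes sign. Our pinching condition is optimal, and in every dimension Raulot's inequality fails for some mean-convex hypersurfaces.

## 1. Introduction

Throughout, $\Sigma\subset\mathbb R^n$, $n\ge3$, is a smooth closed connected embedded hypersurface bounding a domain $\Omega$. Let $\nu$ be the outer unit normal and $A=d\nu$ the shape operator, with eigenvalues $\kappa_i$. Let $H=\operatorname{tr}A$, and let $R=H^2-|A|^2$ be the scalar curvature. We write $\lambda_1$ for the smallest absolute value of a Dirac eigenvalue of $\Sigma$, for the induced spin structure. Put
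$$
\bar H=\frac1{|\Sigma|}\int_\Sigma H,\qquad H_*=\frac{(n-1)|\Sigma|}{n|\Omega|}.
$$
On a round sphere, $2\lambda_1=\bar H=H_*$.

### Known results

Bär [1] proved $4\lambda_1^2\le|\Sigma|^{-1}\int_\Sigma H^2$. Ginoux, Habib and Raulot [8] refined this by bounding $\lambda_1^2$ by the first eigenvalue of $-\Delta+H^2/4$. Both bounds are quadratic in $H$. Bär [2] also gave an intrinsic bound in terms of the hyperspherical radius. In the other direction, Hijazi, Montiel and Zhang [10] proved $2\lambda_1\ge\min H$ when $H\geq0$.

The best bound known to me in terms of total mean curvature is Raulot's [11]: *if $\Sigma$ is star-shaped with $H>0$ and $R>0$, then*
$$
\lambda_1\le\tfrac12\bar H, \tag{1}
$$
*with equality only for round spheres.* His proof uses a positive mass theorem and the exterior foliations of [6]. It needs $\Sigma$ to expand to a convex hypersurface through hypersurfaces of positive scalar curvature, so it applies only to topological spheres with $R>0$. Recent results on fill-ins, such as [3, 12], bound $\int H$ from above and do not give estimates of this type.

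### New results

**Theorem 1.** *Assume $H\ge0$. Let $t\in[-1,1]$ satisfy $2t\kappa_i\le H+2\lambda_1$ on $\Sigma$ for all $i$. Then $\lambda_1>0$ and*
$$
\frac1{\lambda_1}\ \ge\ \frac{1+t}{\bar H}+\frac{1-t}{H_*}. \tag{2}
$$
*If $|t|<1$, equality holds if and only if $\Sigma$ is a round sphere.*

The value $t=0$ is always allowed. Hence **every mean-convex $\Sigma$ satisfies the sharp inequality**
$$
\frac1{\lambda_1}\ \ge\ \frac{|\Sigma|}{\int_\Sigma H}+\frac{n|\Omega|}{(n-1)|\Sigma|}. \tag{3}
$$
In particular,
$$
\lambda_1<\bar H\qquad\text{and}\qquad \lambda_1^2\le\frac{n-1}{4n|\Omega|}\int_\Sigma H .
$$
If also $R\ge0$, then $|A|\le H$, so $t=\frac12$ is allowed and $\lambda_1<\frac23\bar H$. If all $\kappa_i\ge-H/2$, then $t=-1$ gives $\lambda_1\le\frac12H_*$.

The next theorem contains Raulot's as a special case.

**Theorem 2.** *Assume $H\ge0$ and one of the following.*

* **(a)** *$2\kappa_{\max}<H+\bar H$ on $\Sigma$.*
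* **(b)** *$\bar H\ge H_*$.*
* **(c)** *There is a smooth family of embedded hypersurfaces $\Sigma_\rho$, $0\le\rho\le1$, with $\Sigma_0=\Sigma$, moving outward with positive normal speed. All of them have $H>0$ and $R>0$, and $2\kappa_{\max}\le H$ on $\Sigma_1$.*

*Then $\lambda_1\le\frac12\bar H$, with equality if and only if $\Sigma$ is a round sphere. The inequality also holds if "$<$" in (a) is replaced by "$\le$". Every hypersurface in Raulot's theorem satisfies (c).*

Condition (a) holds for thin tubes around any closed connected submanifold of codimension at least three. It also holds for explicit non-star-shaped hypersurfaces whose scalar curvature changes sign (Section 6). It cannot be relaxed by any factor:

**Theorem 3.** *For every $n\ge3$ and $\varepsilon>0$ there is an embedded $\Sigma\cong S^1\times S^{n-2}$ in $\mathbb R^n$ with*
$$
H>0,\qquad R\ge-\varepsilon H^2,\qquad 2\kappa_{\max}\le(1+\varepsilon)(H+\bar H),\qquad \lambda_1>\tfrac12\bar H .
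$$

So (1) is false for general mean-convex hypersurfaces, and (3) is a sharp substitute for it. There is also a bound with no curvature hypothesis, again an equality on round spheres.

**Theorem 4.** *Every $\Sigma$ satisfies $\lambda_1+\frac12\min H\le\max\{\bar H,0\}$.*

For $H\ge0$, this and [10] give $|2\lambda_1-\bar H|\le\bar H-\min H$.

I do not settle whether (1) holds for all $\Sigma$ with $R\ge0$, or for all star-shaped $\Sigma$ with $H\ge0$.

### Method

We work inside $\Omega$ and use no positive mass theorem. We replace spinors by functions with values in the Clifford algebra, so that they have a scalar part. Rescaling this scalar part on the boundary gives a family of subspaces on which the Dirac quadratic form can be computed exactly (Lemma 5). We then maximize over these subspaces. This step, with its continuation argument, is in the spirit of the min–max principle of Dolbeault, Esteban and Séré [5]. Its starting point is the Atiyah–Patodi–Singer (APS) boundary problem, used as in [10].

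## 2. An integral identity

Let $\mathcal C$ be the real Clifford algebra of $\mathbb R^n$, with $vv=-|v|^2$. Give it the inner product for which the monomials $e_{i_1}\cdots e_{i_k}$, $i_1<\dots<i_k$, are orthonormal. Left multiplication by a unit vector is a skew-symmetric isometry. We identify $\mathbb R$ and $\mathbb R^n$ with the parts of degree $0$ and $1$. We write $W^s$ for the $L^2$ Sobolev spaces of $\mathcal C$-valued functions.

Let $(\tau_i)$ be a local orthonormal frame of $\Sigma$, and define
$$
\mathcal D\phi=\sum_a e_a\,\partial_a\phi\quad\text{on }\Omega,\qquad
D\Phi=\frac H2\Phi+\nu\sum_i\tau_i\,\partial_{\tau_i}\Phi\quad\text{on }\Sigma .
$$
The module $\mathcal C\otimes\mathbb C$ is an orthogonal sum of spinor modules. On each summand $D$ is the usual extrinsic Dirac operator of $\Sigma$ (see [8, 10]). Thus $D$ is elliptic and self-adjoint, and $\lambda_1=\min|\operatorname{spec}D|$. We have
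$$
D1=\tfrac12H,\qquad D(\nu\Phi)=-\nu D\Phi,
$$
and the spinorial Reilly formula
$$
\int_\Sigma\Big\langle\Big(D-\frac H2\Big)\phi,\phi\Big\rangle=\int_\Omega\big(|\nabla\phi|^2-|\mathcal D\phi|^2\big),\qquad\phi\in W^1(\Omega). \tag{4}
$$
Boundary integrals containing one derivative are understood as pairings of $W^{-1/2}$ with $W^{1/2}$. The integration by parts formulas below extend from smooth functions to $W^1(\Omega)$ by density.

For a smooth real function $f$ on $\Sigma$, put
$$
q_f(\Phi)=\int_\Sigma\Big\langle\Big(D-\frac f2\Big)\Phi,\Phi\Big\rangle,\qquad\Phi\in W^{1/2}(\Sigma).
$$
For $\phi\in W^1(\Omega)$ write $\phi=Y+Z$, where the vector field $Y$ is the part of degree one. On $\Sigma$ write $Y=y\nu+X$ with $X$ tangent. Define the bounded operator
$$
T_t:W^1(\Omega)\to W^{1/2}(\Sigma),\qquad T_t\phi=-\nu\phi-ty=-\nu(\phi-ty\nu).
$$
Then
$$
\langle T_t\phi,1\rangle=(1-t)y,\qquad |T_t\phi|^2=(1-t)^2y^2+|X|^2+|Z|^2. \tag{5}
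$$

Suppose that $\mathcal D\phi=-c$ for a real constant $c$. The scalar part of this equation says $\operatorname{div}Y=c$. Hence
$$
\int_\Sigma y=c|\Omega|,\qquad \nabla Y=\frac cnI+S+K,
$$
with $S$ symmetric and trace-free and $K$ skew-symmetric.

**Lemma 5.** *If $\mathcal D\phi=-c$, then*
$$
q_f(T_t\phi)=(1-t)\frac{n-1}{n}c^2|\Omega|-\frac{1-t}2\int_\Sigma\big((1+t)H+(1-t)f\big)y^2-\mathcal E, \tag{6}
$$
*where*
$$
\mathcal E=\int_\Omega\Big((1-t)|S|^2+(1+t)|K|^2+|\nabla Z|^2\Big)
+\int_\Sigma\Big(\frac{H+f}2\big(|X|^2+|Z|^2\big)-t\langle AX,X\rangle\Big).
$$

*Proof.* Let $b(\Phi,\Psi)=\int_\Sigma\langle(D+H/2)\Phi,\Psi\rangle$ and $w=-\nu\phi$. Since $D$ anticommutes with $\nu$, formula (4) gives
$$
b(w,w)=\int_\Omega\big(c^2-|\nabla\phi|^2\big)=\int_\Omega\Big(\frac{n-1}nc^2-|S|^2-|K|^2-|\nabla Z|^2\Big).
$$
Next, $(D+H/2)y=Hy+\nu\nabla^\Sigma y$. Therefore
$$
b(y,y)=\int_\Sigma Hy^2,\qquad b(y,w)=\int_\Sigma\big(Hy^2-\langle\nabla^\Sigma y,X\rangle\big).
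$$

The vector field $Y\operatorname{div}Y-\partial_YY$ has divergence $(\operatorname{div}Y)^2-\operatorname{tr}\big((\nabla Y)^2\big)$. Its normal component on $\Sigma$ is
$$
y(\operatorname{div}_\Sigma X+Hy)-\langle\nabla^\Sigma y,X\rangle+\langle AX,X\rangle .
$$
The divergence theorem on $\Omega$, followed by integration by parts on $\Sigma$, gives
$$
\int_\Omega\Big(\frac{n-1}nc^2-|S|^2+|K|^2\Big)=\int_\Sigma\big(Hy^2-2\langle\nabla^\Sigma y,X\rangle+\langle AX,X\rangle\big).
$$
Consequently
$$
2b(y,w)=\int_\Omega\Big(\frac{n-1}nc^2-|S|^2+|K|^2\Big)+\int_\Sigma\big(Hy^2-\langle AX,X\rangle\big).
$$
Substitute these expressions and (5) into
$$
q_f(T_t\phi)=b(w,w)-2t\,b(y,w)+t^2b(y,y)-\int_\Sigma\frac{H+f}2|T_t\phi|^2 .
$$
The result is (6). ∎

Note that $\mathcal E\ge0$ whenever $|t|\le1$, $H+f\ge0$ and $2tA\le H+f$.

By $D1=H/2$ and (5),
$$
q_f(1+T_t\phi)=\int_\Sigma\frac{H-f}2\big(1+2(1-t)y\big)+q_f(T_t\phi).
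$$
Let $\bar y=c|\Omega|/|\Sigma|$ be the mean of $y$, so that $\frac{n-1}nc^2|\Omega|=H_*\bar y^2|\Sigma|$. For $|t|<1$, inserting (6) and completing squares gives
$$
\begin{aligned}
q_f(1+T_t\phi)={}&\Big(\frac{\bar H}{1+t}+(1-t)H_*\bar y^2\Big)|\Sigma|-\int_\Sigma\frac f2\big(1+(1-t)y\big)^2\\
&-\frac{1-t}{2(1+t)}\int_\Sigma H\big(1-(1+t)y\big)^2-\mathcal E .
\end{aligned} \tag{7}
$$

## 3. A min–max principle

Let $\mathcal M=\{\phi\in W^1(\Omega):\mathcal D\phi=0\}$, a Hilbert space. Let $V_{<0}$, $V_{\le0}$ and $V_{>0}$ be the spectral subspaces of $D$ in $W^{1/2}(\Sigma)$.

We use a standard fact [4]. A Dirac operator on a compact manifold with an elliptic boundary condition is Fredholm, and its cokernel is the kernel of the adjoint problem. So if both kernels vanish, the inhomogeneous boundary problem is uniquely solvable.

We also use that $A>0$ near a point of $\Sigma$ farthest from the origin. In particular, the normals at points of $\{H>0\}$ span $\mathbb R^n$.

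**Lemma 6** (cf. [10]). *Assume either that $H\ge0$, or that $\lambda_1>0$ and $H+2\lambda_1>0$. Then $\lambda_1>0$, and for each $\Phi\in W^{1/2}(\Sigma)$ there is $\phi\in\mathcal M$ with $\Phi+T_0\phi\in V_{>0}$.*

*Proof.* Suppose $\phi\in\mathcal M$ has trace in $V_{\le0}$. Then (4) gives
$$
\int_\Omega|\nabla\phi|^2+\int_\Sigma\Big(\lambda_1+\frac H2\Big)|\phi|^2\le0,
$$
so $\phi=0$. The APS condition $\phi|_\Sigma\in V_{<0}$ is elliptic, and its adjoint condition is $\phi|_\Sigma\in V_{\le0}$. Thus for each $\Psi\in W^{1/2}(\Sigma)$ there is $\phi\in\mathcal M$ with $\Psi+\phi|_\Sigma\in V_{<0}$.

If $\Psi\in\ker D$, this $\phi$ has trace in $V_{\le0}$. Then $\phi=0$, and hence $\Psi=0$. So $\lambda_1>0$.

Finally take $\Psi=\nu\Phi$ and multiply by $-\nu$, which maps $V_{<0}$ onto $V_{>0}$. ∎

Call a smooth function $f>0$ on $\Sigma$ *admissible* if
$$
\int_\Sigma\frac4f|D\Phi|^2\ge\int_\Sigma f|\Phi|^2\qquad\text{for all smooth }\Phi .
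$$
It is equivalent to require this for ordinary spinor fields. Constants $0<f\le2\lambda_1$ are admissible.

**Proposition 7.** *Assume that $H\ge0$, $f$ is admissible, $|t|<1$ and $2tA\le H+f$. Then for each $\Phi\in W^{1/2}(\Sigma)$ there is $\phi\in\mathcal M$ with $q_f(\Phi+T_t\phi)\ge0$.*

*Proof.* We deform $(0,0)$ to $(f,t)$ along $(\sigma f,\sigma t)$, $0\le\sigma\le1$. Let $Q_\sigma$ be the bounded self-adjoint operator on the Hilbert space $W^{1/2}(\Sigma)$ that represents $q_{\sigma f}$. Let $U_\sigma=T_{\sigma t}|_{\mathcal M}$. Both depend continuously on $\sigma$ in operator norm.

*Step 1: uniform negativity.* Since $H\ge0$, we have $2\sigma tA\le H+\sigma f$. For $\phi\in\mathcal M$, Lemma 5 with $c=0$ gives
$$
-q_{\sigma f}(U_\sigma\phi)\ge(1-|t|)\Big[\int_\Omega|\nabla\phi|^2+\frac12\int_\Sigma H\big(y^2+|Z|^2\big)\Big].
$$
If the bracket vanishes, then $\phi$ is constant, $Z=0$, and $Y\perp\nu$ on $\{H>0\}$. Hence $\phi=0$. By the usual Rellich compactness argument, the bracket dominates a positive multiple of $\|\phi\|_{W^1}^2$. So there is $\delta>0$ such that
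$$
N_\sigma:=U_\sigma^*Q_\sigma U_\sigma\le-\delta\qquad\text{for all }\sigma\in[0,1].
$$

*Step 2: the maximizer.* Put $P_\sigma=I-U_\sigma N_\sigma^{-1}U_\sigma^*Q_\sigma$. This is a norm-continuous family of projections. The kernel of $P_\sigma$ is $U_\sigma\mathcal M$, and its range is $q_{\sigma f}$-orthogonal to its kernel. By Step 1, $P_\sigma\Phi$ maximizes $q_{\sigma f}$ on $\Phi+U_\sigma\mathcal M$.

The operator $J_\sigma=Q_\sigma(2P_\sigma-I)$ is self-adjoint, and
$$
(J_\sigma\Phi,\Phi)_{W^{1/2}}=q_{\sigma f}(P_\sigma\Phi)-q_{\sigma f}\big((I-P_\sigma)\Phi\big). \tag{8}
$$

*Step 3: continuation.* For $\sigma<1$, admissibility shows that $D-\sigma f/2$ has no kernel. It is elliptic and self-adjoint, so it is an isomorphism $W^{1/2}\to W^{-1/2}$. Thus $Q_\sigma$ is invertible. Since $(2P_\sigma-I)^2=I$, the operator $J_\sigma$ is invertible too.

By Lemma 6 and the maximizing property, $q_0(P_0\Phi)\ge0$ for all $\Phi$. Then (8) and Step 1 give $J_0\ge0$. A norm-continuous path of invertible self-adjoint operators that starts positive stays positive. Hence $J_\sigma\ge0$ for $\sigma<1$, and $J_1\ge0$ by continuity.

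Applying (8) to $P_1\Phi\in\Phi+T_t\mathcal M$ gives $q_f(P_1\Phi)\ge0$. ∎

## 4. Proofs of Theorems 1 and 4

*Proof of Theorem 1.* Lemma 6 gives $\lambda_1>0$. The hypothesis for $t$ implies the hypothesis for $\sigma t$, $0\le\sigma\le1$. So the cases $t=\pm1$ follow by a limit, and we assume $|t|<1$.

Let $f=2\lambda_1$, and choose $c>0$ so that
$$
\bar y=\frac{c|\Omega|}{|\Sigma|}=\frac{\bar H}{(1+t)H_*}.
$$
The position vector $x$ satisfies $\mathcal Dx=-n$. Apply Proposition 7 to $\Phi=1+T_t(cx/n)$. We obtain $\phi\in cx/n+\mathcal M$ with $\mathcal D\phi=-c$ and $q_f(1+T_t\phi)\ge0$. We have $H\ge0$ and $\mathcal E\ge0$, so (7) and Jensen's inequality give
$$
\lambda_1\big(1+(1-t)\bar y\big)^2\le\frac{\bar H}{1+t}+(1-t)H_*\bar y^2=\frac{\bar H}{1+t}\big(1+(1-t)\bar y\big).
$$
Therefore
$$
\frac1{\lambda_1}\ge\frac{1+t}{\bar H}\big(1+(1-t)\bar y\big)=\frac{1+t}{\bar H}+\frac{1-t}{H_*}.
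$$

Suppose equality holds. Then $y$ is constant and $\mathcal E=0$. Hence $S=K=0$, and $Y=\frac cn(x-x_0)$ for some point $x_0$. So $\langle x-x_0,\nu\rangle$ equals a constant $r>0$ on $\Sigma$. At a maximum or minimum of $|x-x_0|^2$ on $\Sigma$, the vector $x-x_0$ is normal, so its length is $r$. Thus $\Sigma$ is a round sphere.

Conversely, round spheres give equality because $2\lambda_1=\bar H=H_*$. ∎

*Proof of Theorem 4.* The claim is trivial unless $\lambda_1>0$ and $\lambda_1+\frac12\min H>0$, so assume both. Lemma 6 gives $\phi\in\mathcal M$ with $1+T_0\phi\in V_{>0}$. Hence $q_{2\lambda_1}(1+T_0\phi)\ge0$.

Apply (7) with $t=c=0$ and $f=2\lambda_1$. Here $\mathcal E\ge0$ and $\int_\Sigma y=0$, so
$$
\int_\Sigma H\ge\int_\Sigma\Big(\lambda_1(1+y)^2+\frac H2(1-y)^2\Big)\ge\Big(\lambda_1+\frac12\min H\Big)\int_\Sigma(1+y^2).
$$
This gives $\bar H\ge\lambda_1+\frac12\min H$. ∎

## 5. Proof of Theorem 2

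We first record the limit $t\to1$ of Proposition 7.

**Lemma 8.** *Assume that $H\ge0$, $f$ is admissible and $2A\le H+f$. Suppose $(D-f/2)\Phi=Hv+a$, where $v$ is a smooth real function and $a\in\mathbb R$. Then $q_f(\Phi)\ge0$. In particular, if $H>0$, then $\int_\Sigma f\le\int_\Sigma H$.*

*Proof.* For $0\le t<1$, take $\phi\in\mathcal M$ from Proposition 7. Using (5), (6) and $\int_\Sigma y=0$, we get
$$
0\le q_f(\Phi+T_t\phi)\le q_f(\Phi)+(1-t)\int_\Sigma H\Big(2vy-\frac{y^2}2\Big)\le q_f(\Phi)+2(1-t)\int_\Sigma Hv^2 .
$$
Let $t\to1$. For the last assertion take $\Phi=1$, $v=(H-f)/(2H)$ and $a=0$. ∎

Round spheres give equality in (1). It remains to prove the inequality and its rigidity in each case.

### Case (a)

Suppose $2\kappa_{\max}\le H+\bar H$. If $2\lambda_1>\bar H$, then $t=1$ is allowed in Theorem 1 and gives $2\lambda_1\le\bar H$, a contradiction. This proves (1).

Now suppose $2\kappa_{\max}<H+\bar H$ and $2\lambda_1=\bar H$. Choose $0<\lambda<\lambda_1$ with $2A\le H+2\lambda$. Expand $1=\sum a_j\Phi_j$ in orthonormal eigenfunctions of $D$, with eigenvalues $\mu_j$. Then
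$$
\sum_j a_j^2(\mu_j-\lambda_1)=\int_\Sigma\Big(\frac H2-\lambda_1\Big)=0 .
$$
Apply Lemma 8 with $f=2\lambda$ to
$$
\Phi=(D-\lambda)^{-1}\Big(\frac H2-\lambda_1\Big)=(D-\lambda)^{-1}(D-\lambda_1)1 .
$$
This gives
$$
0\le\sum_ja_j^2\frac{(\mu_j-\lambda_1)^2}{\mu_j-\lambda}=-(\lambda_1-\lambda)\sum_ja_j^2\,\frac{\mu_j-\lambda_1}{\mu_j-\lambda}.
$$
Since $|\mu_j|\ge\lambda_1$, each fraction in the last sum is positive unless $\mu_j=\lambda_1$. Hence $D1=\lambda_1$, so $H$ is constant. By Alexandrov's theorem, $\Sigma$ is a round sphere.

### Case (b)

By (3), $1/\lambda_1\ge1/\bar H+1/H_*\ge2/\bar H$. Equality in (1) forces equality in (3), so $\Sigma$ is then a round sphere.

### Case (c)

The leaves $\Sigma_\rho$ sweep out a collar $C\cong\Sigma\times[0,1]$. On it the Euclidean metric is $\eta^2d\rho^2+\gamma_\rho$ with $\eta>0$. Let $H_\rho$ and $R_\rho$ be the mean and scalar curvatures of $\Sigma_\rho$.

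As in [11], we use the quasi-spherical metrics of Bartnik and Shi–Tam, in the following form [6, Propositions 2 and 3 and their proofs]. Since $H_\rho,R_\rho>0$, every smooth positive initial value extends to a smooth $u>0$ on $C$ such that $g_u=u^2d\rho^2+\gamma_\rho$ is scalar flat. The leaves have $g_u$-mean curvature $f_\rho=\eta H_\rho/u$, and
$$
\frac d{d\rho}\int_{\Sigma_\rho}(H_\rho-f_\rho)=-\frac12\int_{\Sigma_\rho}R_\rho\frac{(\eta-u)^2}u\le0 . \tag{9}
$$
Choose the initial value so that $f_0=2\lambda_1$.

**Claim.** *The function $f_1$ is admissible on $\Sigma_1$.*

We adapt an argument of Hijazi and Montiel [9]. Give $(C,g_u)$ the spin structure inherited from $\mathbb R^n$. Let $D_0$ and $D_1$ be the extrinsic Dirac operators of $\Sigma_0$ and $\Sigma_1$ on complex spinors, both defined with the normal $\mathbf n=u^{-1}\partial_\rho$. They depend only on the induced metrics and spin structures, which agree with the Euclidean ones.

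For a harmonic spinor $\Psi$ on $C$, the Reilly formula reads
$$
\int_C|\nabla\Psi|^2=\int_{\Sigma_1}\Big\langle\Big(D_1-\frac{f_1}2\Big)\Psi,\Psi\Big\rangle-\int_{\Sigma_0}\big\langle(D_0-\lambda_1)\Psi,\Psi\big\rangle .
$$
On $\Sigma_0$ impose the APS condition that $\Psi$ lie in the positive spectral subspace of $D_0$. This condition is elliptic, and it is self-adjoint because $\ker D_0=0$. It makes the last integral nonnegative.

On $\Sigma_1$, the pointwise orthogonal projections $\pi_\pm=\frac12(1\pm i\mathbf n)$ satisfy $D_1\pi_\pm=\pi_\mp D_1$. Therefore
$$
\int_C|\nabla\Psi|^2\le\int_{\Sigma_1}\Big(2\operatorname{Re}\langle D_1\pi_+\Psi,\pi_-\Psi\rangle-\frac{f_1}2|\Psi|^2\Big). \tag{10}
$$
The conditions $\pi_+\Psi=0$ and $\pi_-\Psi=0$ on $\Sigma_1$ are elliptic and adjoint to each other [4]. Under either one, (10) forces $\Psi=0$.

So for any smooth $\xi=\pi_+\xi$ on $\Sigma_1$, there is a harmonic $\Psi$ satisfying the APS condition on $\Sigma_0$ and $\pi_+\Psi=\xi$ on $\Sigma_1$. Maximizing the integrand in (10) over the value of $\pi_-\Psi$ gives
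$$
0\le\int_{\Sigma_1}\Big(\frac2{f_1}|D_1\xi|^2-\frac{f_1}2|\xi|^2\Big).
$$
The same argument applies when $\xi=\pi_-\xi$. Adding the two inequalities proves the claim.

On $\Sigma_1$ we have $2A\le H_1\le H_1+f_1$, so Lemma 8 applies there. Together with (9), it gives
$$
\int_\Sigma(H-2\lambda_1)\ge\int_{\Sigma_1}(H_1-f_1)\ge0 .
$$
This is (1). If equality holds, then (9) forces $u=\eta$. Then $H=f_0$ is constant, and $\Sigma$ is a round sphere by Alexandrov's theorem.

### Raulot's hypersurfaces satisfy (c)

Let $\Sigma$ be star-shaped with $H>0$ and $R>0$.

Suppose $n\ge4$. By Gerhardt [7] and Urbas [13] (see [6, Section 5]), the outward flow with speed $H/R$ exists for all time. It preserves these three properties and converges smoothly to a round sphere after rescaling. On a round sphere $2\kappa_{\max}=2H/(n-1)<H$. So we can stop the flow at a large finite time.

Suppose $n=3$. Then $\Sigma$ is strictly convex. Let $p$ be its support function, and fix $L>\max p$. The support functions $(1-\rho)p+\rho L$ define strictly convex surfaces moving with normal speed $L-p>0$. The last one is a round sphere, on which $2\kappa_{\max}=H$. ∎

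## 6. Examples and optimality

### Hypersurfaces satisfying (a)

Consider the tube of radius $r$ around a closed connected submanifold of codimension $k+1\ge3$. As $r\to0$,
$$
2\kappa_{\max}=\frac2r,\qquad H=\frac kr+O(1).
$$
So (a) holds for small $r$. If the submanifold has positive dimension, then $\Omega$ is not contractible, and hence not star-shaped.

Next let $k=n-2\ge2$, and let $\Sigma$ be the tube of radius $1$ around a round circle of radius $L$, where
$$
\frac{k-1}2<\frac1{L-1}<k .
$$
Let $\xi\in[-1,1]$ be the component of $\nu$ along the radial direction of the circle. The principal curvatures are $1$, with multiplicity $k$, and $\xi/(L+\xi)$. The area element is proportional to $L+\xi$.

It follows that $H>0$ and $\bar H=k$. Hence $2\kappa_{\max}=2<H+\bar H$, and (a) holds. The scalar curvature
$$
R=k(k-1)+\frac{2k\xi}{L+\xi}
$$
is positive at $\xi=1$ and negative at $\xi=-1$. So Theorem 2 applies although $\Sigma$ is neither star-shaped nor of nonnegative scalar curvature.

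### Proof of Theorem 3

We rotate a convex curve about a distant axis. The curve is chosen so that its arclength centroid lies farther from the axis than its curvature centroid.

*The curve.* Fix a small $\delta>0$. Let $\Gamma$ be the curve in the $(x,z)$-plane with support function
$$
p(\theta)=1+\delta(\cos2\theta-\cos3\theta).
$$
Its outer normal is $(\cos\theta,\sin\theta)$. Its arclength element is $ds=r\,d\theta$, where
$$
r=p+p''=1-3\delta\cos2\theta+8\delta\cos3\theta>0 .
$$
Its first coordinate is
$$
x=p\cos\theta-p'\sin\theta=\Big(1+\frac{3\delta}2\Big)\cos\theta-2\delta\cos2\theta-\frac\delta2\cos3\theta+\delta\cos4\theta .
$$
Therefore
$$
\int_\Gamma ds=2\pi,\qquad\int_\Gamma x\,d\theta=0,\qquad\int_\Gamma\cos\theta\,ds=0,\qquad\int_\Gamma x\,ds=2\pi\delta^2 .
$$

*The hypersurface.* Put $k=n-2$ and $\varrho=L+x$, with $L$ large. Let
$$
\Sigma=\{(\varrho\,\omega,z):\ \omega\in S^k,\ (x,z)\in\Gamma\}.
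$$
Its principal curvatures are $1/r$ and $\cos\theta/\varrho$, the latter with multiplicity $k$. Hence
$$
\frac{|\Sigma|}{|S^k|}=\int_\Gamma\varrho^k\,ds=2\pi L^k\Big(1+\frac{k\delta^2}L+O(L^{-2})\Big),
$$
$$
\frac1{|S^k|}\int_\Sigma H=\int_\Gamma\varrho^k\,d\theta+k\int_\Gamma\varrho^{k-1}\cos\theta\,ds=2\pi L^k\big(1+O(L^{-2})\big).
$$
Thus
$$
\bar H=1-\frac{k\delta^2}L+O(L^{-2}). \tag{11}
$$

*The eigenvalue.* The induced metric is $ds^2+\varrho^2g_{S^k}$. Multiplication by $\varrho^{k/2}$ makes its Dirac operator unitarily equivalent to $e_s\cdot(\partial_s+B/\varrho)$, acting with the product measure. Here $e_s$ is the unit tangent of $\Gamma$, and $B$ is the self-adjoint Dirac operator induced on the unit sphere $S^k$, which does not depend on $s$.

Along $\Gamma$ an adapted frame makes one full rotation in a fixed plane, so its lift to $\mathrm{Spin}(n)$ does not close up. Spinors are therefore antiperiodic in $s$.

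Decompose into eigenspaces of $B$. For an eigenvalue $\mu$ and an antiperiodic function $\psi$ on $[0,2\pi]$,
$$
\int\Big|\psi'+\frac\mu\varrho\psi\Big|^2ds
=\int\Big(|\psi'|^2+\frac{\mu^2+\mu\varrho'}{\varrho^2}|\psi|^2\Big)ds
\ge\Big(\frac14-\frac1{4\min\varrho^2}\Big)\int|\psi|^2ds .
$$
Here primes denote $s$-derivatives. We used $\int|\psi'|^2\ge\frac14\int|\psi|^2$, and $\mu^2+\mu\varrho'\ge-\frac14$, which follows from $|\varrho'|\le1$.

So $2\lambda_1\ge1-O(L^{-2})$. By (11), $2\lambda_1>\bar H$ for all large $L$.

*The curvature conditions.* As $L\to\infty$, uniformly on $\Sigma$,
$$
H\to\frac1r,\qquad\frac R{H^2}\to0,\qquad\frac{2\kappa_{\max}}{H+\bar H}\to\frac2{1+r}\le\frac2{2-11\delta}.
$$
Choosing first $\delta$ small and then $L$ large proves the theorem. ∎
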